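\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VO}{\mathrm{VO}}
\newcommand{\VNO}{\mathrm{VNO}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Partial difference sets in every group of odd prime exponent and square order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davis, Polhill, Smith and Swartz constructed two families of nonabelian groups of odd order $q^{2m}$ whose nonidentity elements split into three partial difference sets (PDSs) with the parameters of affine polar graphs. We prove that \emph{every} group of odd prime exponent $p$ and order $p^{2m}$ has such a partition of Latin square type, and that it can be refined to an amorphic association scheme with $p+1$ classes. We obtain the negative Latin square type under further hypotheses, for instance in all these groups of class at most two when $p\ge5$. Both results have versions over $\F_q$. It follows that $p^{(16/27+o(1))m^3}$ groups of order $p^{2m}$ contain PDSs of both types, and the constant $16/27$ is best possible. We also show that the hypothesis on the exponent cannot be dropped, and that the negative type fails in a group of order $81$ and exponent $3$.
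\end{abstract}

\section{Introduction}

A $k$-subset $D$ of a group of order $v$ is a $(v,k,\lambda,\mu)$-\emph{partial difference set} (PDS) if the quotients $xy^{-1}$ of distinct elements of $D$ cover each nonidentity element of $D$ exactly $\lambda$ times and each other nonidentity element exactly $\mu$ times. Our PDSs will avoid the identity and be closed under inversion, so they are the connection sets of strongly regular Cayley graphs.

The usual way to obtain a PDS in a nonabelian $p$-group is to find a new regular group of automorphisms of a known graph. Feng, He and Chen \cite{FHC} did this for $2$-groups. For odd $q$, Davis, Polhill, Smith and Swartz \cite[Theorems 3.3 and 3.7]{DPSS} found two families of nonabelian groups of order $q^{2m}$ acting regularly on the affine polar graphs $\VO^\ep(2m,q)$ and $\VNO^\ep(2m,q)$. This partitions the nonidentity elements of those groups into three PDSs. Transfer methods of this kind are developed further in \cite{SDPS,HMW}, constructions from partial spreads of subgroups appear in \cite{Kantor}, and character theoretic obstructions appear in \cite{NS}.

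Here we start from an arbitrary group of exponent $p$ and build the graph to fit the group. Let $p$ be an odd prime and $m\ge2$. We prove the following.

\begin{itemize}
\item[(1)] Every group of exponent $p$ and order $p^{2m}$ is the disjoint union of a subgroup of order $p^m$ and $p$ Latin square type PDSs of size $p^{m-1}(p^m-1)$. These form an amorphic association scheme with $p+1$ classes, which fuses to three PDSs with the parameters of $\VO^+(2m,p)$, $\VNO^+(2m,p)$ and $\VNO^+(2m,p)$ (Theorem \ref{thm:latin}).
\item[(2)] The nonidentity elements of such a group can also be partitioned into three negative Latin square type PDSs, with the parameters of $\VO^-(2m,p)$, $\VNO^-(2m,p)$ and $\VNO^-(2m,p)$, in each of these cases: $p\ge5$ and the class is at most two; $p\ge5$ and $\Z_p$ is a direct factor; $\Z_p^2$ is a direct factor (Theorem \ref{thm:negative}).
\item[(3)] Statements (1) and (2) hold with $q=p^e$ in place of $p$ for the group of any $2m$-dimensional nilpotent Lie algebra over $\F_q$ of class less than $p$ (Theorems \ref{thm:latin} and \ref{thm:negative}).
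\item[(4)] For fixed $p$, the number of groups of order $p^{2m}$ having all of these partitions is $p^{(16/27+o(1))m^3}$. The number of all groups of that order has the same form (Corollary \ref{cor:count}).
\item[(5)] Statement (1) fails for some groups of exponent $p^2$, and (2) does not extend to all groups of exponent $3$ (Propositions \ref{prop:exp} and \ref{prop:81}).
\end{itemize}

We match the parameters of the affine polar graphs and do not claim that our graphs are isomorphic to them. We have not settled the negative type for every group of exponent $p\ge5$.

Several of our ingredients have earlier sources. Distributing the characters of a normal subgroup among cosets goes back to McFarland's difference sets and their nonabelian versions \cite{Dillon,Drisko}; recursive forms are in \cite{DJ,ACD}. Our linked systems are a variant of those in \cite{DMP,JLS,MR}. Passing to the centralizer of a small normal subgroup is the basic step in Kirillov's orbit method. PDSs are obtained from level sets of bent functions in \cite{TPF,CP}, and for abelian groups the partition in (1) is a packing in the sense of \cite{JL}. The new part is a recursion that continues through noncentral normal subgroups, and so needs no large abelian subgroup.

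Section \ref{sect:prelim} fixes notation. Section \ref{sect:linked} constructs linked systems, and Section \ref{sect:flows} turns them into one-parameter groups of unitary elements. Section \ref{sect:main} assembles these into PDSs. Section \ref{sect:limits} gives the two counterexamples, and Section \ref{sect:next} lists open questions.

\section{Preliminaries}\label{sect:prelim}

Throughout, $q$ is a power of an odd prime $p$, $F=\F_q$, $\nu\in F$ is a nonsquare, and $\psi$ is a fixed nontrivial additive character of $F$.

\subsection{Partial difference sets and association schemes}

We identify a subset of a group $G$ with its sum in $\C[G]$, and we write $(\sum a_xx)^*=\sum\overline{a_x}x^{-1}$. A \emph{projection} is an element $P$ with $P=P^*=P^2$. If a sum of projections is a projection, then the summands are pairwise orthogonal. For a subgroup $K$ we put $e_K=K/|K|$.

A PDS has \emph{type} $(n,r)$ if its parameters are
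\[(n^2,\ r(n-1),\ n+r^2-3r,\ r^2-r).\]
This is the \emph{Latin square type} when $n,r>0$ and the \emph{negative Latin square type} when $n,r<0$. For $\ep=\pm1$, the parameters of $\VO^\ep(2m,q)$ and $\VNO^\ep(2m,q)$ are those of the types
\[(\ep q^m,\ 1+\ep q^{m-1})\qquad\text{and}\qquad\bigl(\ep q^m,\ \ep q^{m-1}(q-1)/2\bigr),\]
respectively \cite[Section 3.3]{BVM}. An association scheme is \emph{amorphic} if every fusion of its classes is again an association scheme. By van Dam's theorem \cite[Theorem 3]{vD}, a partition of $G\setminus\{1\}$ into PDSs that are all of Latin square type, or all of negative Latin square type, is an amorphic association scheme.

\begin{lem}\label{lem:pds}
Let $|G|=n^2$ and $D\subseteq G\setminus\{1\}$. Suppose that $D=n\Pi+rne_G-r$, where $\Pi$ is a projection with $\Pi e_G=0$. Then $D$ is a PDS of type $(n,r)$.
\end{lem}

\begin{proof}
We have $D^*=D$, $|D|=r(n-1)$, and $(D+r)^2=n^2\Pi+r^2n^2e_G=n(D+r)+(r^2-r)G$. Expanding the square gives the stated parameters.
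\end{proof}

The hypothesis passes to disjoint unions when the projections are orthogonal, and the values of $r$ add.

\subsection{Groups over $F$}

By an \emph{$F$-group} we mean one of the following.
\begin{itemize}
\item[(a)] When $q=p$, any finite group satisfying $x^p=1$. Every subgroup is then called an $F$-subgroup.
\item[(b)] The group defined by the Baker--Campbell--Hausdorff formula on a finite-dimensional nilpotent Lie algebra over $F$ of class less than $p$. Its $F$-subgroups are the subalgebras.
\end{itemize}
In both cases $x^t$ is defined for $t\in F$. We write $\gen{x}=\{x^t:t\in F\}$ and $|G|=q^{\dim G}$. The following facts are elementary in case (a). In case (b) they follow from the Lazard correspondence \cite{Khukhro}.

\begin{itemize}
\item[(F1)] $F$-subgroups, and quotients by normal $F$-subgroups, are $F$-groups. Centralizers of $F$-subgroups are $F$-subgroups. Abelian $F$-groups are vector spaces, and every $F$-group of dimension at most two is abelian. Conjugation acts linearly on abelian normal $F$-subgroups.
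\item[(F2)] Any two nested normal $F$-subgroups of $G$ are joined by a chain of normal $F$-subgroups with one-dimensional factors. Every such factor is centralized by $G$.
\item[(F3)] If $[a,G]\le Z(G)$, then $x\mapsto[a,x]$ induces a linear isomorphism from $G/C_G(a)$ onto an $F$-subgroup $[a,G]$ of $Z(G)$.
\end{itemize}
From here until the end of Section \ref{sect:main}, ``subgroup'' means $F$-subgroup.

\subsection{Pairs and flat elements}

A \emph{pair} $(\Gamma,Z)$ consists of an $F$-group $\Gamma$ and a central subgroup $Z=\gen z$ of dimension one. Its \emph{rank} is $\dim\Gamma/Z$. We put $\one=1-e_Z$. This is a central projection with $Z\one=0$, and we work in the algebra $\C[\Gamma]\one$.

Let $X$ be a union of cosets of $Z$. An element is \emph{$\rho$-flat on $X$} if it equals $\rho T\one$, where $T\subseteq X$ meets each coset of $Z$ in $X$ exactly once. A sum of $\rho$-flat elements on disjoint sets is $\rho$-flat on their union. If $P$ is $\rho$-flat on a normal subgroup $N$, then $xPy^{-1}$ is $\rho$-flat on the coset $xy^{-1}N$.

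For an abelian normal subgroup $A\ge Z$, let $\Omega(A)$ be the set of subspaces complementary to $Z$ in $A$. Each character of $A$ that is nontrivial on $Z$ is trivial on exactly one member of $\Omega(A)$. Hence
\begin{equation}\label{eq:omega}
\sum_{K\in\Omega(A)}e_K\one=\one,
\end{equation}
and each summand is $|K|^{-1}$-flat on $A$. We need the action of $\Gamma$ on $\Omega(A)$ in dimensions two and three.

Let $E>Z$ be normal of dimension two. If $E$ is not central, then $M=C_\Gamma(E)$ has codimension one by (F3). For $g\notin M$ and $K\in\Omega(E)$, the conjugates $g^\lambda Kg^{-\lambda}$, $\lambda\in F$, then run once through $\Omega(E)$.

Next let $Z<E<A$ be normal subgroups, with $A$ abelian of dimension three. Choose a basis $z,a,b$ of $A$ with $a\in E$. The members of $\Omega(A)$ are $K(\lambda,\mu)=\gen{az^{-\lambda}}\gen{bz^{-\mu}}$. Define the \emph{coordinates} $(\sigma,\alpha,\beta)$ of $x\in\Gamma$ by $x^{-1}ax=az^\sigma$ and $x^{-1}bx=ba^\beta z^\alpha$. Then
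\begin{equation}\label{eq:action}
xK(\lambda,\mu)x^{-1}=K(\lambda+\sigma,\ \mu+\alpha+\beta\lambda).
\end{equation}
The coordinates determine the coset $xC_\Gamma(A)$. The maps $\sigma$ and $\beta$ are homomorphisms, and so is the restriction of $\alpha$ to $\ker\sigma$.

\subsection{Quadratic forms}

Let $Q$ be a nondegenerate quadratic form of type $\ep$ on a space of dimension $2k$. It takes all nonzero values equally often, and it takes the value zero $\ep q^k$ more times than each of these. Thus $\sum_v\psi(tQ(v))=\ep q^k$ for $t\ne0$. By completing the square, for each affine function $L$ there is a $c\in F$ with
\begin{equation}\label{eq:gauss}
\sum_v z^{Q(v)+L(v)}\one=\ep q^kz^c\one .
\end{equation}

\section{Linked systems}\label{sect:linked}

A \emph{link} is a family $P=(P_{ij})_{i,j\in F}$ in $\C[\Gamma]\one$ such that $P_{ij}^*=P_{ji}$ and $P_{ij}P_{jl}=P_{il}$. Each $P_{jj}$ is then a projection. Any projection gives a constant link.

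Let $(\Gamma,Z)$ have rank $d$. Put $Y=\{0\}$ if $d$ is even and $Y=F$ if $d$ is odd. A \emph{linked system of sign $\ep$} is a family of links $P^y$, $y\in Y$, such that
\begin{itemize}
\item[(L1)] $\sum_{y}P^y_{jj}=\one$ for every $j$;
\item[(L2)] $P^y_{ij}$ is $\ep q^{-\lceil d/2\rceil}$-flat on $\Gamma$ whenever $i\neq j$.
\end{itemize}
The additional index $y$ in odd rank is what allows the induction to pass a noncentral subgroup.

\subsection{Gluing and reduction}

\begin{lem}\label{lem:glue}
Let $P^\omega$ be finitely many links, let $x_j(\omega)\in\Gamma$, and put
\[R^\omega_{ij}=x_i(\omega)P^\omega_{ij}x_j(\omega)^{-1}.\]
\begin{itemize}
\item[(i)] If $\sum_\omega R^\omega_{jj}=\one$ for every $j$, then the sum of the $R^\omega$ over any set of indices $\omega$ is a link.
\item[(ii)] If $\sum_{\omega,j}R^\omega_{jj}=\one$, then the elements $W_s=\sum_{\omega,j}R^\omega_{j+s,j}$, $s\in F$, satisfy $W_0=\one$, $W_s^*=W_{-s}$ and $W_sW_t=W_{s+t}$.
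\end{itemize}
\end{lem}

\begin{proof}
Each $R^\omega$ is a link, so $R^\omega_{ij}=R^\omega_{ii}R^\omega_{ij}R^\omega_{jj}$. In each case the projections whose sum is $\one$ are pairwise orthogonal. In (i) this gives $R^\omega_{ij}R^{\omega'}_{jl}=0$ for $\omega\ne\omega'$. In (ii) it gives $R^\omega_{ij}R^{\omega'}_{j'l}=0$ for $(\omega,j)\ne(\omega',j')$. Both statements follow by expanding.
\end{proof}

Let $E>Z$ be normal of dimension two, let $E\le N\le C_\Gamma(E)$, and let $K\in\Omega(E)$. Then $(N/K,E/K)$ is a pair. The map $xK\mapsto xe_K$ preserves products and $*$, and it sends $1-e_{E/K}$ to $e_K\one$. So a linked system of sign $\ep$ for this pair, of rank $d'$ say, \emph{lifts} to links $P^y$ in $\C[\Gamma]\one$ such that
\begin{equation}\label{eq:lift}
\sum_yP^y_{jj}=e_K\one,\qquad P^y_{ij}\ \text{ is $\ep q^{-\lceil d'/2\rceil-1}$-flat on $N$ for $i\ne j$}.
\end{equation}

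\begin{lem}\label{lem:reduce}
Let $(\Gamma,Z)$ have rank $d$, and let $E>Z$ be normal of dimension two. Suppose that $N\ge E$ is a normal subgroup and that one of the following holds.
\begin{itemize}
\item[(i)] $E$ is central and $N$ has codimension one.
\item[(ii)] $E$ is not central, $d$ is odd, and $N=C_\Gamma(E)$.
\item[(iii)] $E$ is not central, $d$ is even, and $N\le C_\Gamma(E)$ has codimension two in $\Gamma$.
\item[(iv)] $E$ is central, $d$ is odd, and $N=\Gamma$.
\end{itemize}
If every pair $(N/K,E/K)$ with $K\in\Omega(E)$ has a linked system of sign $\ep$, then so does $(\Gamma,Z)$.
\end{lem}

\begin{proof}
The smaller pairs have rank $d'=d-2$, $d-2$, $d-3$ and $d-1$, respectively. In each case $\lceil d'/2\rceil+1=\lceil d/2\rceil$, so the constant in \eqref{eq:lift} is the one required in (L2). It remains to verify the hypothesis of Lemma \ref{lem:glue}(i) and to check that the relevant cosets of $N$ partition $\Gamma$.

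(i) Write $\Omega(E)=\{K_\lambda:\lambda\in F\}$, and let $P^{\lambda,y}$ be the lifted links for $K_\lambda$. Choose $h\notin N$ and put $x_j(\lambda,y)=h^{j\lambda}$. Since $E$ is central, $\sum_{\lambda,y}R^{\lambda,y}_{jj}=\sum_\lambda e_{K_\lambda}\one=\one$. The element $R^{\lambda,y}_{ij}$ is flat on $h^{(i-j)\lambda}N$ for $i\ne j$. Hence the links $\sum_\lambda R^{\lambda,y}$, $y\in Y$, form a linked system.

(ii) Fix $K\in\Omega(E)$ and $g\notin N$, and let $P^y$, $y\in F$, be the lifted links. For $(u,y)\in F^2$ use the link $P^y$ and the elements $x_j(u,y)=g^{u+jy}$. For fixed $j$, substituting $\lambda=u+jy$ gives
\[\sum_{u,y}R^{u,y}_{jj}=\sum_\lambda g^\lambda\Bigl(\sum_yP^y_{jj}\Bigr)g^{-\lambda}=\sum_\lambda g^\lambda e_Kg^{-\lambda}\one=\one .\]
The element $R^{u,y}_{ij}$ is flat on $g^{(i-j)y}N$ for $i\neq j$. Hence the links $\sum_yR^{u,y}$, indexed by $u\in F$, form a linked system.

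(iii) Fix $K\in\Omega(E)$, $g\notin C_\Gamma(E)$ and $h\in C_\Gamma(E)\setminus N$. The rank $d-3$ is odd, so again there are lifted links $P^y$, $y\in F$. Use $P^y$ with
\[x_j(u,y)=g^\lambda h^{j\lambda},\qquad\text{where }\lambda=u+jy.\]
For fixed $j$ and $\lambda$ this element does not depend on $y$. Since $h$ centralizes $K$, the computation in (ii) again gives $\sum_{u,y}R^{u,y}_{jj}=\one$. In the basis $g,h$ of $\Gamma/N\cong F^2$, the image of $x_i(u,y)x_j(u,y)^{-1}$ is
\[\bigl((i-j)y,\ (i-j)u+(i^2-j^2)y\bigr).\]
For $i\ne j$ this is a bijective function of $(u,y)$. Hence the single link $\sum_{u,y}R^{u,y}$ is a linked system.

(iv) Each $K\in\Omega(E)$ gives one lifted link. By \eqref{eq:omega} and \eqref{eq:lift}, these $q$ links form a linked system.
\end{proof}

\subsection{Systems of sign $+1$}

\begin{prop}\label{prop:plus}
Every pair $(\Gamma,Z)$ has a linked system of sign $+1$, except possibly when its rank is two and $\Gamma$ is nonabelian.
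\end{prop}

\begin{proof}
We use induction on the rank $d$. For $d=0$ take $P_{ij}=\one$. For $d\ge1$ choose a normal subgroup $E>Z$ of dimension two. The subgroups $N$ needed below exist by (F2).

If $d=1$, use Lemma \ref{lem:reduce}(iv). If $d\ge3$ is odd, use (i) or (ii). If $d\ge4$ is even and $E$ is not central, use (iii). If $d$ is even, $E$ is central and $d\neq4$, use (i). None of these steps leads to a pair of rank two.

Suppose that $d=4$ and $E$ is central. Choose a normal subgroup $A>E$ of dimension three; it is abelian. If $C_\Gamma(A)\ne A$, then a normal subgroup $N$ of dimension four with $A<N\le C_\Gamma(A)$ is abelian, and Lemma \ref{lem:reduce}(i) applies.

Otherwise $C_\Gamma(A)=A$. Since $\sigma=0$, the coordinates $(\alpha,\beta)$ identify $\Gamma/A$ with $F^2$. For $(\lambda,u)\in F^2$ use the constant link $e_{K(\lambda,0)}\one$, which is $q^{-2}$-flat on $A$. Choose $x_j(\lambda,u)$ with coordinates
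\[\alpha=u\Bigl(j^2+\frac{\lambda^2-\nu}{4}\Bigr)+j\lambda,\qquad\beta=uj.\]
By \eqref{eq:action}, this element conjugates $K(\lambda,0)$ to $K(\lambda,\mu)$, where
\[\mu=u\,\frac{(2j+\lambda)^2-\nu}{4}+j\lambda .\]
The coefficient of $u$ is nonzero because $\nu$ is a nonsquare. So $\sum_{\lambda,u}R^{\lambda,u}_{jj}=\one$ by \eqref{eq:omega}. The element $x_i(\lambda,u)x_j(\lambda,u)^{-1}$ has $\alpha=(i^2-j^2)u+(i-j)\lambda$ and $\beta=(i-j)u$. For $i\ne j$ these elements run once through $\Gamma/A$. Thus $\sum_{\lambda,u}R^{\lambda,u}$ is a linked system.
\end{proof}

\subsection{Systems of sign $-1$}

Suppose that $\Gamma/Z$ is an abelian group $V$. By the Baer correspondence \cite{Khukhro}, we may write $\Gamma=V\times F$ with product
\[(v,s)(v',s')=(v+v',\ s+s'+\theta(v,v')),\]
where $\theta$ is an alternating bilinear form and $z^s=(0,s)$. The next lemma is a version of the standard computation with Gaussian kernels in the Weil representation.

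\begin{lem}\label{lem:weil}
Suppose that $\dim V=2k\ge2$ and that $\theta$ is zero or nondegenerate. Then $(\Gamma,Z)$ has a linked system of sign $-1$.
\end{lem}

\begin{proof}
Write $\bar v=v^{q^k}$ for $v\in\F_{q^{2k}}$, and let $\Tr$ be the trace to $F$. All nondegenerate alternating forms on $V$ are equivalent. So we may take $V=\F_{q^{2k}}$ and $\theta(v,v')=\Tr(\iota v\bar v')$, where $\bar\iota=-\iota$ and possibly $\iota=0$. The form $Q(v)=\frac12\Tr(v\bar v)$ is nondegenerate of type $-1$. Put $T_j=\{(v,jQ(v)):v\in V\}$. Then
\[T_iT_j^*=\sum_{x,v\in V}\Bigl(x,\ (i-j)Q(v)+\Tr\bigl((i-\iota)x\bar v\bigr)+iQ(x)\Bigr).\]
If $i\ne j$, summing over $v$ and using \eqref{eq:gauss} shows that $T_iT_j^*\one$ is $(-q^k)$-flat on $\Gamma$. If $i=j\ne\iota$, then for each $x\ne0$ the sum over $v$ is a multiple of a coset of $Z$, so $T_jT_j^*\one=q^{2k}\one$.

Put $S_j=-q^{-k}T_j\one$, except that $S_0=\one$ when $\iota=0$. Every $S_j$ is unitary in $\C[\Gamma]\one$. Thus $P_{ij}=S_iS_j^*$ is a link with $P_{jj}=\one$, and $P_{ij}$ is $(-q^{-k})$-flat on $\Gamma$ for $i\ne j$.
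\end{proof}

Call $\Gamma$ \emph{suitable over} a subgroup $X$ if $\Gamma$ has class at most two, or if $\Gamma=\Gamma_0\times\gen w$ with $w\ne1$ and $X\le\Gamma_0$. Suppose that $\Gamma$ is suitable over $Z$ and that $Z(\Gamma)=Z$. Then $\Gamma$ has class at most two, so $\Gamma/Z$ is abelian and $\theta$ is nondegenerate. In particular, the rank is even.

\begin{prop}\label{prop:minus}
If $(\Gamma,Z)$ has rank $d\ge2$ and $\Gamma$ is suitable over $Z$, then it has a linked system of sign $-1$.
\end{prop}

\begin{proof}
Lemma \ref{lem:weil} covers every pair of rank two, suitable or not. It also covers the case $Z(\Gamma)=Z$. If $d=3$ or $4$ and $Z(\Gamma)\neq Z$, choose a central $E$ and reduce to rank two by part (iv) or (i) of Lemma \ref{lem:reduce}, respectively.

If $d\ge5$, one of parts (i)--(iii) reduces to pairs of rank at least three. These are again suitable if $\Gamma$ has class at most two. If $\Gamma=\Gamma_0\times\gen w$, choose $E\le\Gamma_0$, and use (F2) to choose $N\ge E\times\gen w$. Then $N=(N\cap\Gamma_0)\times\gen w$, so $N/K$ is suitable over $E/K$. The result follows by induction.
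\end{proof}

\section{One-parameter groups supported on cosets}\label{sect:flows}

In this section $(\Gamma,Z)$ is a pair, $E>Z$ is a \emph{noncentral} normal subgroup of dimension two, $M=C_\Gamma(E)$, and $g\notin M$. We assume that $\dim M/Z=2k$, so $k\ge1$. A \emph{flow of sign $\ep$} is a family $W_s\in\C[\Gamma]\one$, $s\in F$, such that
\[W_0=\one,\qquad W_s^*=W_{-s},\qquad W_sW_t=W_{s+t},\]
and $W_s$ is $\ep q^{-k}$-flat on $g^sM$ for every $s\ne0$.

\begin{prop}\label{prop:flow}
A flow of sign $+1$ always exists. A flow of sign $-1$ exists if $p\ge5$ and $\Gamma$ is suitable over $E$.
\end{prop}

\begin{proof}
Let $N$ be a normal subgroup of codimension two in $\Gamma$ with $E\le N<M$. Fix $K\in\Omega(E)$ and $h\in M\setminus N$. The pair $(N/K,E/K)$ has rank $2k-2$. Suppose that it has a linked system of sign $\ep$. This lifts to a single link $P$, and we put
\[x_j=g^jh^{j^2},\qquad R_{ij}=x_iP_{ij}x_j^{-1}.\]
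Then $\sum_jR_{jj}=\sum_jg^je_Kg^{-j}\one=\one$. For $s\ne0$, the element $R_{j+s,j}$ is $\ep q^{-k}$-flat on $g^sh^{2js+s^2}N$, and these cosets partition $g^sM$ as $j$ varies. So Lemma \ref{lem:glue}(ii) gives a flow of sign $\ep$.

By Proposition \ref{prop:plus}, this settles sign $+1$ unless $k=2$. By Proposition \ref{prop:minus}, it settles sign $-1$ unless $k=1$; when $\Gamma=\Gamma_0\times\gen w$ we choose $N$ to contain $w$.

\smallskip
\emph{Sign $+1$ and $k=2$.} Here $\dim\Gamma=6$. Choose a normal subgroup $A$ of dimension three with $E<A\le M$; it is abelian. If $C_\Gamma(A)\ne A$, we can choose an abelian $N$ with $A<N\le C_\Gamma(A)$, and the argument above applies.

Otherwise $C_\Gamma(A)=A$. Since $|\Gamma/A|=q^3$, the coordinates $(\sigma,\alpha,\beta)$ give a bijection from $\Gamma/A$ to $F^3$. Scale the basis vector $a$ so that $\sigma=s$ on $g^sM$. For each $u\in F$ use the constant link $e_{K(0,0)}\one$, and choose $x_j(u)$ with coordinates
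\[(\sigma,\alpha,\beta)=(j,\ \phi_u(j),\ 2uj),\qquad\text{where }\phi_u(j)=u(j^2-\nu)+j^2.\]
This element conjugates $K(0,0)$ to $K(j,\phi_u(j))$. Since $j^2\ne\nu$, these conjugates run once through $\Omega(A)$, and so $\sum_{u,j}R^u_{jj}=\one$.

The element $x_{j+s}(u)x_j(u)^{-1}$ has $\sigma=s$ and $\beta=2us$. It conjugates $K(j,\phi_u(j))$ to $K(j+s,\phi_u(j+s))$, so \eqref{eq:action} gives
\[\alpha=\phi_u(j+s)-\phi_u(j)-2usj=2js+(u+1)s^2.\]
For $s\ne0$ the map $(u,j)\mapsto(\alpha,\beta)$ is bijective. Hence $W_s=\sum_{u,j}R^u_{j+s,j}$ is $q^{-2}$-flat on $g^sM$, and Lemma \ref{lem:glue}(ii) gives a flow.

\smallskip
\emph{Sign $-1$ and $k=1$.} Here $(\Gamma,Z)$ has odd rank, so suitability gives a central element $b\notin Z$. It lies in $M\setminus E$, and so $A=M=E\times\gen b$ is abelian. After scaling $a$ we have $g^jK(0,\mu)g^{-j}=K(j,\mu)$. For $\mu\in F$ use the constant link $e_{K(0,\mu)}\one$ with $x_j(\mu)=g^jz^{j^3-3\nu j\mu^2}$. Lemma \ref{lem:glue}(ii) applies and gives
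\[W_s=q^{-2}g^s\sum_{\xi,\upsilon\in F}a^\xi b^\upsilon\sum_{j,\mu\in F}z^{3s(j^2-\nu\mu^2)+3s^2j+s^3-j\xi-\mu\upsilon}\,\one .\]
For $s\ne0$ and $p\ge5$, the form $3s(j^2-\nu\mu^2)$ is nondegenerate of type $-1$. By \eqref{eq:gauss}, $W_s$ is $(-q^{-1})$-flat on $g^sM$.
\end{proof}

\section{PDSs in all groups of exponent $p$}\label{sect:main}

\subsection{A family of bent functions}

Let $G$ be an $F$-group of dimension $2m\ge2$, and let $\ep,\kappa\in\{1,-1\}$. Given $f:G\to F$, put $U_0=1$ and
\begin{equation}\label{eq:U}
U_t=\ep q^{-m}\sum_{x\in G}\psi\bigl(t^\kappa f(x)\bigr)x\qquad(t\ne0).
\end{equation}
We call $f$ an \emph{$(\ep,\kappa)$-function} if $f(1)=0$ and, for all $s,t\in F$,
\[U_t^*=U_{-t},\qquad U_sU_t=U_{s+t},\qquad U_te_G=e_G.\]
In particular each $U_t$ is unitary, so $f$ is a bent function on $G$.

\begin{prop}\label{prop:bent}
Let $G$ be an $F$-group of dimension $2m\ge2$.
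\begin{itemize}
\item[(i)] $G$ has a $(1,1)$-function $f$ and a subgroup $B$ of dimension $m$ such that $f$ vanishes on $B$ and $U_te_B=e_B$ for all $t$.
\item[(ii)] $G$ has a $(1,-1)$-function.
\item[(iii)] If $p\ge5$ and $G$ is suitable over the trivial subgroup, then $G$ has a $(-1,-1)$-function.
\end{itemize}
\end{prop}

\begin{proof}
Suppose first that $G$ is abelian. For (ii) and (iii), let $f$ be a nondegenerate quadratic form of type $\ep$, with polar form $\gen{\cdot,\cdot}$. Completing the square shows that the character $x\mapsto\psi(\gen{x,v})$ takes the value $\psi(-tf(v))$ on $U_t$. For (i), write $G=\F_{q^m}^2$ and put $f(x,y)=\Tr(y/x)$, with $f=0$ on $B=\{0\}\times\F_{q^m}$. Summing over $y$ shows that the character $\psi(\Tr(ux+vy))$ takes the value $\psi(-t\Tr(u/v))$ on $U_t$ if $v\neq0$, and the value $1$ if $v=0$. These values give all the required identities.

Now let $G$ be nonabelian, and use induction on $m$. Choose a noncentral element $a$ with $[a,G]\le Z(G)$, and put
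\[C=[a,G],\qquad M=C_G(a).\]
By (F3), $G/M\cong C$. Hence $\dim M/C=2k$, where $k=m-\dim C<m$. We have $k\ge1$, since $a\in M\setminus C$. In (iii), if $G=G_0\times\gen w$, we choose $a\in G_0$. Then $C\le G_0$ and $w\in M$, so $M/C$ is suitable over the trivial subgroup. By induction, $M/C$ has a function $f'$ of the required kind. Let $U'_t$ be its elements \eqref{eq:U}.

The nonincidence graph between the hyperplanes and the one-dimensional subspaces of $C$ is regular and bipartite, so it has a perfect matching. Using $G/M\cong C$, we can therefore choose an element $g_H$ for each hyperplane $H$ of $C$ so that $[a,g_H]\notin H$ and
\begin{equation}\label{eq:cosets}
G\setminus M=\bigsqcup_H\ \bigsqcup_{s\ne0}\ g_H^sM .
\end{equation}

Put $\Gamma_H=M\gen{g_H}/H$ and consider the pair $(\Gamma_H,C/H)$. The subgroup $E=C\gen a/H$ is normal and noncentral of dimension two, and its centralizer is $M/H$. In (iii), $\Gamma_H$ is suitable over $E$. Proposition \ref{prop:flow} gives a flow $W^H_s$ of sign $\ep$. For $s\ne0$, choose a set $T_{H,s}$ of representatives of the cosets of $C$ in $g_H^sM$ whose image in $\Gamma_H$ is the set appearing in the flat element $W^H_s$.

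Choose a linear form $\ell_H$ on $C$ with kernel $H$. Define $f$ by
\[f(x)=f'(xC)\quad(x\in M),\qquad f(xc)=s^{-\kappa}\ell_H(c)\quad(x\in T_{H,s},\ c\in C).\]
By \eqref{eq:cosets}, this defines $f$ on all of $G$, and $f(1)=0$. For $u\in F^\times$ put
\[e_{H,u}=\frac1{|C|}\sum_{c\in C}\psi\bigl(u^\kappa\ell_H(c)\bigr)c .\]
Together with $e_C$, these are all the primitive idempotents of $\C[C]$. They are orthogonal central projections of $\C[G]$ with sum $1$.

The map $xH\mapsto xe_{H,u}$ preserves products and $*$, and it sends $1-e_{C/H}$ to $e_{H,u}$. Write $W^H_se_{H,u}$ for the image of $W^H_s$. For $s\ne0$ this image is $\ep q^{-k}T_{H,s}e_{H,u}$. Similarly, write $U'_te_C$ for the image of $U'_t$ under $xC\mapsto xe_C$.

Let $t\ne0$. Since $|C|=q^{m-k}$, the part of $U_t$ supported on $M$ is $U'_te_C$. The part supported on $g_H^sM$ is
\[\ep q^{-m}\,T_{H,s}\sum_{c\in C}\psi\bigl((t/s)^\kappa\ell_H(c)\bigr)c=W^H_se_{H,t/s}.\]
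Substituting $u=t/s$, we obtain
\begin{equation}\label{eq:decomp}
U_t=U'_te_C+\sum_H\sum_{u\ne0}W^H_{t/u}\,e_{H,u}.
\end{equation}
This also holds for $t=0$. The summands lie in orthogonal ideals of $\C[G]$, and each summand satisfies the two identities $U_t^*=U_{-t}$ and $U_sU_t=U_{s+t}$. Hence so does the sum. Since $e_{H,u}e_G=0$, we also have $U_te_G=e_G$.

Finally, in (i) let $B$ be the preimage in $M$ of the subgroup supplied for $M/C$. It has dimension $k+\dim C=m$, and $f$ vanishes on it. Since $C\le B$, equation \eqref{eq:decomp} gives $U_te_B=U'_te_Ce_B=e_B$.
\end{proof}

For an $(\ep,\kappa)$-function, the elements
\[\Pi_c=\frac1q\sum_{t\in F}\psi(-tc)U_t\qquad(c\in F)\]
are orthogonal projections with sum $1$. They satisfy $U_t=\sum_c\psi(tc)\Pi_c$ and $\Pi_0e_G=e_G$.

\subsection{Latin square type}

\begin{thm}\label{thm:latin}
Let $p$ be an odd prime and $m\ge1$. Let $G$ be any group of exponent $p$ and order $p^{2m}$, and put $q=p$; or, more generally, let $G$ be any $\F_q$-group of dimension $2m$. Then $G$ is the disjoint union of a subgroup $B$ of order $q^m$ and sets $D_c$, $c\in\F_q$, each of which is a PDS of type $(q^m,q^{m-1})$.

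The sets $D_c$ and $B\setminus\{1\}$ form an amorphic association scheme with $q+1$ classes. In particular, $G\setminus\{1\}$ is the union of one PDS with the parameters of $\VO^+(2m,q)$ and two with the parameters of $\VNO^+(2m,q)$.
\end{thm}

\begin{proof}
Take $f$ and $B$ from Proposition \ref{prop:bent}(i), and put $n=q^m$ and $r=q^{m-1}$. By Fourier inversion on $F$,
\[f^{-1}(c)=\frac1q\Bigl(G+n\sum_{t\ne0}\psi(-tc)U_t\Bigr)=n\Pi_c+rne_G-r .\]
Put $D_c=f^{-1}(c)$ for $c\ne0$, and put $D_0=f^{-1}(0)\setminus B$. Since $B=ne_B$,
\[D_0=n(\Pi_0-e_B)+rne_G-r,\qquad B-1=n(e_B-e_G)+ne_G-1.\]
We have $\Pi_0e_B=e_B$. So the elements $\Pi_c$ ($c\ne0$), $\Pi_0-e_B$ and $e_B-e_G$ are orthogonal projections that annihilate $e_G$. Lemma \ref{lem:pds} now applies to each class and to each union of classes, and the scheme is amorphic by van Dam's theorem. For the last statement, join $D_0$ to $B\setminus\{1\}$ and divide the other $q-1$ classes into two equal families.
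\end{proof}

\subsection{Negative Latin square type}

\begin{thm}\label{thm:negative}
Let $G$ be an $\F_q$-group of dimension $2m\ge4$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $p\ge5$ and $G$ has class at most two;
\item[(b)] $p\ge5$ and $G=G_0\times\F_q$ for an $\F_q$-group $G_0$;
\item[(c)] $G=G_0\times\F_q^2$ for an $\F_q$-group $G_0$.
\end{itemize}
Then $G\setminus\{1\}$ can be partitioned into one PDS with the parameters of $\VO^-(2m,q)$ and two with the parameters of $\VNO^-(2m,q)$. These form an amorphic association scheme.
\end{thm}

\begin{proof}
In cases (a) and (b), Proposition \ref{prop:bent}(iii) gives a $(-1,-1)$-function $f$. In case (c), put $f(x,v)=f_0(x)+f_1(v)$, where $f_0$ is a $(1,-1)$-function on $G_0$ and $f_1$ is a quadratic form of type $-1$ on $F^2$. Then $U_t$ is the product of the corresponding elements for the two factors, so $f$ is again a $(-1,-1)$-function.

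Put $n=-q^m$. Then $\sum_x\psi(tf(x))x=nU_{1/t}$ for $t\ne0$, and so
\[f^{-1}(0)=\frac Gq+\frac nq\sum_{t\ne0}U_t=\frac Gq+n\Pi_0-\frac nq .\]
Thus $D_0=f^{-1}(0)\setminus\{1\}$ satisfies the hypothesis of Lemma \ref{lem:pds} with $\Pi=\Pi_0-e_G$ and $r=1+n/q$.

Let $\eta$ be the quadratic character of $F$, with $\eta(0)=0$. Put $\gamma=\sum_t\eta(t)\psi(t)$, so that $\sum_t\eta(t)\psi(tc)=\gamma\eta(c)$ and $\gamma\neq0$. Let $D_\pm=\{x:\eta(f(x))=\pm1\}$. Since $\eta(1/t)=\eta(t)$,
\[D_+-D_-=\frac n\gamma\sum_{t\ne0}\eta(t)U_t=n\sum_c\eta(c)\Pi_c .\]
Combining this with $D_++D_-=G-f^{-1}(0)$ gives
\[D_\pm=n\sum_{\eta(c)=\pm1}\Pi_c+rne_G-r,\qquad r=\frac{n(q-1)}{2q}.\]
Lemma \ref{lem:pds} and van Dam's theorem complete the proof.
\end{proof}

\begin{cor}\label{cor:count}
Fix an odd prime $p$. As $m\to\infty$, the number of isomorphism classes of groups of order $p^{2m}$ that have the partitions in both Theorem \ref{thm:latin} and Theorem \ref{thm:negative}, with $q=p$, is $p^{(16/27+o(1))m^3}$.
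\end{cor}

\begin{proof}
Sims \cite{Sims} proved that there are at most $p^{2d^3/27+O(d^{8/3})}$ groups of order $p^d$. This gives the upper bound.

For the lower bound we follow Higman's count \cite{Higman}. Put $d=2m-2$, $a=\lfloor2d/3\rfloor$, $b=d-a$ and $V=\F_p^a$. Each subspace $W$ of codimension $b$ in $\bigwedge^2V$ gives a Lie algebra $V\oplus(\bigwedge^2V)/W$ of class two, and hence a group $G_0$ of exponent $p$ and order $p^d$. There are at least $p^{b(\binom a2-b)}$ such subspaces, and each isomorphism type arises from at most $|\mathrm{GL}(V)|\le p^{a^2}$ of them. We obtain at least $p^{2d^3/27-O(d^2)}$ groups $G_0$. The groups $G_0\times\Z_p^2$ are pairwise nonisomorphic by the Krull--Schmidt theorem, and both theorems apply to them.
\end{proof}

\section{Limits on the hypotheses}\label{sect:limits}

\begin{prop}\label{prop:exp}
The group $G=\Z_{p^2}\times\Z_p^{2m-2}$ has no partition as in Theorem \ref{thm:latin} with $q=p$.
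\end{prop}

\begin{proof}
Suppose that it has one. For a nontrivial character $\chi$, each of $\chi(B)$ and $\chi(D_c)+p^{m-1}$ is $0$ or $p^m$. Since $\chi(G)=0$, exactly one of these $p+1$ numbers is nonzero. Hence $X=B+\sum_c\psi(c)D_c$ satisfies $|\chi(X)|=p^m$.

Each class has rational character values, so it is invariant under $x\mapsto x^{1+p}$. Let $K=G^p$, a subgroup of order $p$. The coefficients of $X$ are therefore constant on each coset $xK$ with $x^p\ne1$. So $X(1-e_K)=X_0(1-e_K)$, where $X_0$ is the part of $X$ supported on $\{x:x^p=1\}$. Parseval's identity now gives
\[p^{2m}-p^{2m-1}=\|X(1-e_K)\|^2\le\|X_0\|^2=p^{2m-1},\]
which is false for $p\ge3$.
\end{proof}

\begin{prop}\label{prop:81}
No nonabelian group of order $81$ and exponent $3$ contains a PDS with the parameters $(81,20,1,6)$ of $\VO^-(4,3)$. Thus the condition $p\ge5$ cannot be removed from part (a) or part (b) of Theorem \ref{thm:negative}.
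\end{prop}

\begin{proof}
The graph $\VO^-(4,3)$ is the only strongly regular graph with these parameters \cite{BH}, and its automorphism group has order $233280=320\cdot3^6$ \cite{BH,BVM}. Realize it on $\F_3\times\F_9\times\F_3$ with the form $ad-b\bar b$. For $t\in\F_9$, the map
\[\tau_t(a,b,d)=(a,\ b+at,\ d+\bar bt+b\bar t+at\bar t)\]
preserves this form. So the $3^6$ maps $v\mapsto\tau_t(v)+w$ form a Sylow $3$-subgroup of the automorphism group.

For $w=(a,b,d)$, the cube of such a map is the translation by $(\tau_t-1)^2w=(0,0,2at\bar t)$. Consider a regular subgroup of exponent $3$, which we may take to lie in this Sylow subgroup. Its element sending $0$ to $w$ must have $t=0$ whenever $a\ne0$. These translations generate all translations, so the regular subgroup is abelian.

The direct product of $\Z_3$ and the Heisenberg group of order $27$ is nonabelian of exponent $3$ and class two. This proves the last statement.
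\end{proof}

In particular, the assertion about exponent $3$ in \cite[Remark 3.5]{DPSS} does not hold for $(\ep,q,m)=(-1,3,2)$.

\section{Possible next steps}\label{sect:next}

The following questions remain open.

\begin{itemize}
\item[(1)] For $p\ge5$, does Theorem \ref{thm:negative} hold for every group of exponent $p$ and square order? Our recursion needs suitability only to handle pairs of rank three and four. The difficulty lies in the groups of class at least three that can occur there.
\item[(2)] Which groups of exponent $p$ and order $p^{2m}$ contain a Paley-type PDS? For $m\ge2$, no union of the classes in Theorem \ref{thm:latin} has the right size, so a finer partition would be needed.
\item[(3)] Can the parameters of $\VO^\ep(2m,q)$ with $q>p$ be obtained in all sufficiently large groups of exponent $p$ and order $q^{2m}$, without assuming a structure over $\F_q$?
\item[(4)] Which groups of exponent greater than $p$ satisfy the conclusion of Theorem \ref{thm:latin}? Proposition \ref{prop:exp} shows that some condition on $p$-th powers is necessary.
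\end{itemize}

\end{document}
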